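# Hall–Littlewood plane partitions by reversing binary words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foda and Wheeler gave a Fock space derivation of Vuletić's $t$-analogue of MacMahon's formula, and showed that its finite version is an evaluation of a KP $\tau$-function. We give a short elementary proof. The product formula comes from one involution: cut a binary word into pieces and reverse each piece. The action of the vertex operators on the $t$-fermion states then follows by deleting the first row of a partition. We use no Yang–Baxter equation, no fermion anticommutation relation, and no theorem about Hall–Littlewood functions.

## 1. The results

### 1.1 Statements

All series are formal and $t$ is an indeterminate. Put
$$K(x)=\frac{1-tx}{1-x}=1+(1-t)(x+x^2+\cdots).$$

For a partition $\alpha$, let $\alpha'_h$ be the length of column $h$, and let $m_h(\alpha)=\alpha'_h-\alpha'_{h+1}$ be the number of parts equal to $h$. Write $\alpha\prec\beta$ if $\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$. Equivalently, $\beta'_h-\alpha'_h\in\{0,1\}$ for all $h$. For any two partitions define
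$$w(\alpha,\beta)=\prod_{h\ge1}\ \prod_{m_h(\beta)<l\le m_h(\alpha)}(1-t^l).$$
When $\mu\prec\lambda$, the weight $w(\mu,\lambda)$ is the polynomial $\Phi_{\lambda/\mu}(t)$ of [FW].

**Plane partitions.** A plane partition is a finitely supported array $\pi=(\pi_{ij})_{i,j\ge1}$ of nonnegative integers, weakly decreasing along rows and columns. The *level* of a cell with $\pi_{ij}>0$ is the least $l$ such that $\pi_{i+l,j+l}<\pi_{ij}$. A *path* is a maximal edge-connected set of cells with the same positive entry and the same level. Put
$$A_\pi(t)=\prod_{\text{paths}}(1-t^{\text{level}}).$$
Let $\pi^k$ be the partition formed by the entries on the diagonal $j-i=k$. Summing over plane partitions with at most $r$ rows and $c$ columns, set
$$S_{r,c}=\sum_\pi A_\pi(t)\prod_{i=1}^r u_i^{|\pi^{1-i}|-|\pi^{-i}|}\prod_{j=1}^c v_j^{|\pi^{j-1}|-|\pi^j|}.$$
At $u_i=z^{i-1/2}$ and $v_j=z^{j-1/2}$, the monomial attached to $\pi$ becomes $z^{|\pi|}$.

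**Theorem 1 (product formula).** *We have $S_{r,c}=\prod_{i\le r,\,j\le c}K(u_iv_j)$. In particular, summing over all plane partitions,*
$$\sum_\pi A_\pi(t)z^{|\pi|}=\prod_{n\ge1}\left(\frac{1-tz^n}{1-z^n}\right)^n.$$

The coefficients lie in $\mathbb Z[t]$, so $t$ may be given any complex value, including a root of unity.

**Fock space.** We use Jing's construction [J] of the $t$-fermions. Let $\Lambda=\mathbb Q(t)[p_1,p_2,\dots]$, where $p_m=\sum_i\xi_i^m$. For $m\ge1$ the Heisenberg generators, called $h_{\pm m}$ in [FW], are
$$J_{-m}=-p_m,\qquad J_m=-\frac{m}{1-t^m}\frac{\partial}{\partial p_m}.$$
The Fock pairing is the unique bilinear form with $\langle1,1\rangle=1$ for which $J_m$ and $J_{-m}$ are mutually adjoint. Define
$$\Gamma_\pm(z)=\exp\Big(-\sum_{m\ge1}\frac{1-t^m}{m}z^{\mp m}J_{\pm m}\Big),\qquad H(z)=\sum_{n\in\mathbb Z}H_nz^n=\Gamma_-(z)\Gamma_+(z)^{-1}.$$
Thus $\Gamma_-(z)$ is multiplication by $\prod_iK(z\xi_i)$, and $\Gamma_+(z)f=f(z^{-1},\xi_1,\xi_2,\dots)$.

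The states are $|\mu\rangle=H_{\mu_1}\cdots H_{\mu_\ell}1$, with $|\emptyset\rangle=1$, and $\langle\mu|$ denotes pairing with $|\mu\rangle$. In the notation of [FW], there is one copy of $\Lambda$ for each charged vacuum $|l\rangle$. The fermion $\psi^*_j$ maps copy $l$ to copy $l-1$ by $H_{l-1-j}$, and $\psi_j$ is its adjoint.

**Theorem 2 (vertex operators).** *For every partition $\mu$,*
$$\Gamma_-(z)|\mu\rangle=\sum_{\lambda\succ\mu}w(\mu,\lambda)z^{|\lambda|-|\mu|}|\lambda\rangle,\qquad 
\langle\mu|\Gamma_+(z)=\sum_{\lambda\succ\mu}w(\mu,\lambda)z^{|\mu|-|\lambda|}\langle\lambda|.$$
*Moreover, $S_{r,c}=\langle\emptyset|\Gamma_+(v_c^{-1})\cdots\Gamma_+(v_1^{-1})\Gamma_-(u_1)\cdots\Gamma_-(u_r)|\emptyset\rangle$.*

**KP.** For $\mathbf x=(x_1,x_2,\dots)$, define $\sum_n\sigma_n(\mathbf x)k^n=\exp\sum_mx_mk^m$, with $\sigma_n=0$ for $n<0$. Put $\chi_\lambda=\det(\sigma_{\lambda_a-a+b})$ and $[u]=(u,u^2/2,u^3/3,\dots)$. A series $\tau(\mathbf x)$ is a *KP $\tau$-function* [MJD] if the coefficient of $k^{-1}$ vanishes in
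$$\tau(\mathbf x-[k^{-1}])\,\tau(\mathbf x'+[k^{-1}])\sum_{a\ge0}\sigma_a(\mathbf x-\mathbf x')k^a.\tag{1}$$

**Theorem 3 (KP).** *For $s\ge1$, the series $\tau(\mathbf x)=\sum_{\ell(\lambda)\le s}\chi_\lambda(\mathbf x)\chi_\lambda(\mathbf y)$ is a KP $\tau$-function. At $\mathbf x=\sum_{i\le s}[u_i]$ and $\mathbf y=\sum_{j\le s}([v_j]-[tv_j])$ it equals $S_{s,s}$.*

### 1.2 Previous proofs

The product formula is due to Vuletić [V], and Theorems 2 and 3 are the results of [FW]. I know of four routes to Theorem 1.

- **Symmetric functions.** Vuletić uses the skew Cauchy identity and the branching rule for Macdonald functions [M]. Corteel, Savelief and Vuletić [CSV] use Hall–Littlewood functions instead. These derivations are short because they quote the main identities.
- **Fermions.** Foda and Wheeler [FW] straighten semi-infinite products of $t$-fermions. They need an orthogonality lemma, several truncation identities, and a case analysis of the resulting weights.
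- **The Yang–Baxter equation.** Tsilevich [T] related Hall–Littlewood functions to the $t$-boson model. Borodin [B] and Wheeler and Zinn-Justin [WZ] prove Cauchy identities in this framework; see [P] for a recent account. This is the simplest self-contained route I know. One supplies an $R$-matrix and verifies a $4\times4$ matrix identity, which has five cases according to the change in occupation number [B, §2]. One then moves the $R$-matrix through the lattice and takes a boundary limit.
- **Randomized correspondences.** Bufetov and Matveev [BM] construct a randomized RSK algorithm. Bufetov and Petrov [BP] turn the Yang–Baxter equation into random local moves.

### 1.3 What is new

The theorems are known. To my knowledge, the following two arguments are new.

1. The commutation relation behind Theorem 1 is proved by a deterministic involution on binary words (Lemma 4). This replaces the $R$-matrix, the verification of the matrix identity, and its propagation. The factor $K(x)$ appears as the weight of a final string of ones.
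2. Theorem 2, which carries most of the work in [FW], is deduced from the same relation by one coefficient comparison. No product of fermions is reordered.

Several ingredients are borrowed. Diagonal slicing with transfer operators is from Okounkov and Reshetikhin [OR]. Free columns are from Bender and Knuth [BK]. Expanding the factors $1-t^l$ into marks is the idea behind the starred tableaux of [LSW]. The involution is related to the exchange of alternating components used to show that dimer Hamiltonians commute [GK, Vi]. Section 4 is the classical determinant argument [G, FN]. I claim no novelty for it, and include it so that no theorem about KP need be quoted.

## 2. Proof of Theorem 1

### 2.1 Reversing words

For a binary word $e$, let $|e|$ be its number of ones.

**Lemma 4.** *For any $p\geq 1$ and any $x,y_1,\dots,y_{p-1}$, the following sum is symmetric in $a$ and $b$:*
$$Z(a,b)=\sum_{e\in\{0,1\}^p}x^{|e|}\prod_{i:\,e_ie_{i+1}=01}(1-ay_i)\prod_{i:\,e_ie_{i+1}=10}(1-by_i).$$

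*Proof.* Expand the products. A term is a word in which some of the gaps between unequal letters are marked. A marked gap $i$ contributes $-ay_i$ if it reads $01$, and $-by_i$ if it reads $10$. Cut the word at every unmarked gap and reverse each piece in place:
$$01\,|\,1\,|\,010\,|\,0101\quad\longleftrightarrow\quad10\,|\,1\,|\,010\,|\,1010.$$
This involution preserves $|e|$ and the set of marked gaps. It exchanges the number of marked $01$'s with the number of marked $10$'s. ∎

### 2.2 The commutation relation

On formal linear combinations of partitions, define
$$U(u)\alpha=\sum_{\beta\succ\alpha}w(\alpha,\beta)u^{|\beta|-|\alpha|}\beta,\qquad D(v)\alpha=\sum_{\beta\prec\alpha}w(\alpha,\beta)v^{|\alpha|-|\beta|}\beta.$$

**Proposition 5.** $D(v)U(u)=K(uv)\,U(u)D(v)$.

*Proof.* Fix $\alpha,\beta$ and put $x=uv$. Let $\Sigma^+$ and $\Sigma^-$ be the coefficients of $\beta$ in $D(v)U(u)\alpha$ and $U(u)D(v)\alpha$. They are sums over a middle partition $\gamma$, with $\alpha\prec\gamma\succ\beta$ and $\alpha\succ\gamma\prec\beta$ respectively. Both sums are empty unless $|\alpha'_h-\beta'_h|\le1$ for all $h$, so assume this.

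*Middle partitions are words.* Call column $h$ *free* if $\alpha'_h=\beta'_h$. The interlacing conditions say that
$$\gamma'_h=\max(\alpha'_h,\beta'_h)+e_h\ \text{ in }\Sigma^+,\qquad \gamma'_h=\min(\alpha'_h,\beta'_h)-e_h\ \text{ in }\Sigma^-,$$
where $e_h\in\{0,1\}$ on free columns and $e_h=0$ elsewhere. In either sum, the term of $\gamma$ is
$$u^{|\beta\setminus\alpha|}v^{|\alpha\setminus\beta|}\,x^{|e|}\,w(\alpha,\gamma)w(\gamma,\beta).$$
Consider the factor indexed by $h$ in $w(\alpha,\gamma)w(\gamma,\beta)$.

Suppose first that $h$ and $h+1$ are not both free. In $\Sigma^\pm$, the quantity $\pm\big(\gamma'_i-\frac12(\alpha'_i+\beta'_i)\big)$ equals $\frac12$ on a non-free column $i$, and $0$ or $1$ on a free one. So the integer $m_h(\gamma)$ is within $\frac12$ of the mean of $m_h(\alpha)$ and $m_h(\beta)$, and hence lies weakly between them. The factor is therefore the one indexed by $h$ in $w(\alpha,\beta)$, whatever $e$ is.

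Suppose instead that both columns are free. Then $m_h(\alpha)=m_h(\beta)=:m$ and $m_h(\gamma)=m\pm(e_h-e_{h+1})$, so the factor is as follows.

| $e_he_{h+1}$ | $00$ or $11$ | $01$ | $10$ |
|---|---|---|---|
| in $\Sigma^+$ | $1$ | $1-t^m$ | $1-t^{m+1}$ |
| in $\Sigma^-$ | $1$ | $1-t^{m+1}$ | $1-t^m$ |

A choice of $e$ violates $\gamma'_h\ge\gamma'_{h+1}$ exactly when the table gives $1-t^0=0$. Such choices may therefore be included in the sums.

*Applying the lemma.* Let $N=\max(\alpha_1,\beta_1)$, fix $n\ge1$, and work modulo $x^n$. Form $Z(a,b)$ using words indexed by the free columns $h\le N+n$, in increasing order. For a gap between adjacent free columns $h,h+1$, take $y=t^{m_h(\alpha)}$. For every other gap take $y=0$. The two rows of the table then correspond to $Z(1,t)$ and $Z(t,1)$. Put $C=u^{|\beta\setminus\alpha|}v^{|\alpha\setminus\beta|}w(\alpha,\beta)$.

All columns beyond $N$ are free and have $m=0$. Call the last $n$ letters of a word its *tail*. Words with tail $1^n$ contribute nothing modulo $x^n$.

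In a nonzero term of $Z(1,t)$ the tail contains no $01$, so it is $1^j0^{n-j}$ with $j<n$. These words, padded with zeros, encode exactly the $\gamma$ in $\Sigma^+$ with $\gamma_1<N+n$. All other terms of $\Sigma^+$ are multiples of $x^n$. Hence
$$C\,Z(1,t)\equiv\Sigma^+.$$

In a nonzero term of $Z(t,1)$ the tail contains no $10$, so it is $0^{n-j}1^j$ with $j<n$. The words with $j=0$ encode exactly the $\gamma$ in $\Sigma^-$. For $0<j<n$, changing the last $j$ zeros into ones multiplies the weight by $(1-t)x^j$. Hence
$$C\,Z(t,1)\equiv K(x)\,\Sigma^-.$$

By Lemma 4, $Z(1,t)=Z(t,1)$. Since $n$ is arbitrary, $\Sigma^+=K(x)\Sigma^-$. ∎

### 2.3 Plane partitions

**Lemma 6.** $A_\pi(t)=\prod_{k\in\mathbb Z}w(\pi^k,\pi^{k+1})$.

*Proof.* Fix $h,l\ge1$. Diagonal $k$ contains a cell of entry $h$ and level $l$ exactly when $m_h(\pi^k)\ge l$. That cell is unique: it lies $l-1$ steps before the last cell of the diagonal in the Young diagram $\{(i,j):\pi_{ij}\ge h\}$. The last cells of consecutive diagonals of a Young diagram share an edge, and so do their translates.

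The paths of entry $h$ and level $l$ therefore correspond to the maximal intervals of integers $k$ on which $m_h(\pi^k)\ge l$. Count these intervals by their right endpoints, which are the $k$ with $m_h(\pi^{k+1})<l\le m_h(\pi^k)$. ∎

Taking diagonals identifies plane partitions with at most $r$ rows and $c$ columns with chains
$$\emptyset=\pi^{-r}\prec\cdots\prec\pi^0\succ\cdots\succ\pi^c=\emptyset.$$
By Lemma 6,
$$S_{r,c}=\text{the coefficient of }\emptyset\text{ in }D(v_c)\cdots D(v_1)U(u_1)\cdots U(u_r)\emptyset.\tag{2}$$
Move every $D$ to the right of every $U$. By Proposition 5 this produces the factor $\prod_{i,j}K(u_iv_j)$. The remaining coefficient is $1$, because $D(v)\emptyset=\emptyset$ and $U(u)$ preserves the coefficient of $\emptyset$.

Finally, put $u_i=z^{i-1/2}$ and $v_j=z^{j-1/2}$, and let $r,c\to\infty$. Each coefficient in $z$ stabilizes, and exactly $n$ pairs $(i,j)$ have $i+j-1=n$. This proves Theorem 1. ∎

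## 3. Proof of Theorem 2

Let $Q_\mu(\xi_1,\xi_2,\dots)$ be the coefficient of $\emptyset$ in $\cdots D(\xi_2)D(\xi_1)\mu$. Since $D(0)$ is the identity, this is a well-defined homogeneous series of degree $|\mu|$. We do not assume that it is symmetric. By definition,
$$Q_\mu(z^{-1},\xi_1,\xi_2,\dots)=\sum_{\kappa\prec\mu}w(\mu,\kappa)z^{|\kappa|-|\mu|}Q_\kappa.\tag{3}$$
Moving $U(z)$ to the left in $\cdots D(\xi_2)D(\xi_1)U(z)\mu$, using Proposition 5, gives
$$Q_\mu\prod_iK(z\xi_i)=\sum_{\lambda\succ\mu}w(\mu,\lambda)z^{|\lambda|-|\mu|}Q_\lambda.\tag{4}$$

We claim that $Q_\nu=|\nu\rangle$ for every partition $\nu$. This is clear for $\nu=\emptyset$. Otherwise write $\nu=(n,\mu)$, where $n=\nu_1$, and use induction on $|\mu|$, the number of cells below the first row.

By induction, $Q_\kappa=|\kappa\rangle\in\Lambda$ for every $\kappa\prec\mu$, including $\kappa=\mu$. The definition of $H$ gives
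$$\Gamma_-(z)Q_\mu=H(z)\Gamma_+(z)Q_\mu.$$
Take the coefficient of $z^n$, using (4) on the left and (3) on the right:
$$\sum_{\substack{\lambda\succ\mu\\|\lambda|=|\mu|+n}}w(\mu,\lambda)\,Q_\lambda=\sum_{\kappa\prec\mu}w(\mu,\kappa)\,H_{n+|\mu|-|\kappa|}\,|\kappa\rangle.\tag{5}$$

Since $n\ge\mu_1$, deleting the first row is a bijection between the two index sets. Its inverse sends $\kappa$ to $\lambda=(h,\kappa)$, where $h=n+|\mu|-|\kappa|$.

This bijection preserves weights. Indeed, $w(\mu,\lambda)$ and $w(\mu,\kappa)$ can differ only in the factor indexed by $h$. That factor is $1$ in both, because either $\kappa=\mu$ or $h>\mu_1$.

The terms of (5) with $\kappa\ne\mu$ have $|\kappa|<|\mu|$, so they cancel by induction. What remains is $Q_{(n,\mu)}=H_n|\mu\rangle$, which proves the claim.

Equation (4) is now the first formula of Theorem 2. The second is its adjoint, since $\Gamma_+(z)$ is adjoint to $\Gamma_-(z^{-1})$. By (4) and (3), $\Gamma_-(u)$ and $\Gamma_+(v^{-1})$ act on the states as $U(u)$ and $D(v)$ act on partitions. Since $\langle\emptyset|$ takes the constant term, (2) gives the last formula. ∎

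**Remark.** The orthogonality lemma of [FW] was not needed, but it also follows. The span of the states contains $1$ and is stable under the coefficients of $\log\Gamma_-(z)$, so it is all of $\Lambda$. Counting dimensions in each degree shows that the states form a basis. Put $b_\lambda=w(\lambda,\emptyset)$. The definition of $w$ gives $b_\lambda w(\mu,\lambda)=b_\mu w(\lambda,\mu)$, so $U(z)$ and $D(z)$ are adjoint for the form $b_\lambda\delta_{\lambda\mu}$. Taking logarithms, so are $J_{-m}$ and $J_m$. By uniqueness of the Fock pairing, $\langle\lambda|\mu\rangle=b_\lambda\delta_{\lambda\mu}$.

## 4. Proof of Theorem 3

Give $y_m$ degree $m$. All identities below are read degree by degree in $\mathbf y$. Partitions with at most $s$ parts correspond to sequences $n_1>\cdots>n_s\ge0$ through $n_a=\lambda_a+s-a$.

**The evaluation.** At $\mathbf x=\sum_i[u_i]$, the classical Jacobi–Trudi identity [M, I.3] states that $\chi_\lambda(\mathbf x)=\det(u_i^{n_a})/\det(u_i^{s-b})$. For the given $\mathbf y$ we have $\sum_n\sigma_n(\mathbf y)u^n=\prod_jK(uv_j)$. The Cauchy–Binet formula and Theorem 1 give
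$$\tau(\mathbf x)=\frac{\det\big(\sum_nu_i^n\sigma_{n-s+b}(\mathbf y)\big)}{\det(u_i^{s-b})}=\frac{\det\big(u_i^{s-b}\prod_jK(u_iv_j)\big)}{\det(u_i^{s-b})}=S_{s,s}.$$

**The bilinear identity.** Now let $\mathbf x$ and $\mathbf y$ be general. For $i\ge0$ define the row vector
$$F_i(\mathbf x)=\Big(\sum_{n\ge0}\sigma_{n-i}(\mathbf x)\sigma_{n-j}(\mathbf y)\Big)_{0\le j<s}.$$
By Cauchy–Binet, $\tau=\det(F_0,\dots,F_{s-1})$. The generating series of the $\sigma_n$ gives
$$F_i(\mathbf x+\mathbf d)=\sum_{a\ge0}\sigma_a(\mathbf d)F_{i+a}(\mathbf x).\tag{6}$$
Let $M_i$ be the determinant of $F_0(\mathbf x),\dots,F_s(\mathbf x)$ with $F_i(\mathbf x)$ omitted. For a row vector $G$, put $L(G)=\det(F_0(\mathbf x'),\dots,F_{s-2}(\mathbf x'),G)$.

By (6), the shift by $-[k^{-1}]$ replaces $F_i$ by $F_i-k^{-1}F_{i+1}$. Expanding the determinant gives
$$\tau(\mathbf x-[k^{-1}])=\sum_{i=0}^s(-k)^{i-s}M_i.\tag{7}$$
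The shift by $+[k^{-1}]$ replaces $F_i$ by $\sum_{a\ge0}k^{-a}F_{i+a}$. Subtract from each row but the last $k^{-1}$ times the next row. Since $L(F_n(\mathbf x'))=0$ for $n<s-1$, we obtain
$$\tau(\mathbf x'+[k^{-1}])=\sum_{n\ge0}k^{s-1-n}L(F_n(\mathbf x')).$$
The coefficient of $k^{-1}$ in (1) collects the terms with $n=i+a$. By (6) it equals
$$\sum_{i=0}^s(-1)^{s-i}M_i\sum_{a\ge0}\sigma_a(\mathbf x-\mathbf x')L(F_{i+a}(\mathbf x'))=L\Big(\sum_{i=0}^s(-1)^{s-i}M_iF_i(\mathbf x)\Big).$$
Each coordinate of the vector inside $L$ is the expansion of an $(s+1)\times(s+1)$ determinant with a repeated column. So the coefficient is zero. ∎

**Remark.** This $\tau$-function is nontrivial in the sense of [FW]: for $\mathbf y$ as in Theorem 3, with indeterminate $v_j$ and $t\ne0,1$, it is not the exponential of a linear function. Otherwise we would have $\tau(-[u])=\tau([u])^{-1}=\prod_jK(uv_j)^{-1}$, whereas (7) shows that $\tau(-[u])$ is a polynomial in $u$.

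## References

- [B] A. Borodin, *On a family of symmetric rational functions*, arXiv:1410.0976.
- [BK] E. A. Bender and D. E. Knuth, *Enumeration of plane partitions*, J. Combin. Theory Ser. A 13 (1972), 40–54.
- [BM] A. Bufetov and K. Matveev, *Hall–Littlewood RSK field*, arXiv:1705.07169.
- [BP] A. Bufetov and L. Petrov, *Yang–Baxter field for spin Hall–Littlewood symmetric functions*, arXiv:1712.04584.
- [CSV] S. Corteel, C. Savelief and M. Vuletić, *Plane overpartitions and cylindric partitions*, arXiv:0903.2039.
- [FN] N. C. Freeman and J. J. C. Nimmo, *Soliton solutions of the Korteweg–de Vries and Kadomtsev–Petviashvili equations: the Wronskian technique*, Phys. Lett. A 95 (1983), 1–3.
- [FW] O. Foda and M. Wheeler, *Hall–Littlewood plane partitions and KP*, Int. Math. Res. Not. (2009), 2597–2619; arXiv:0809.2138.
- [G] I. M. Gessel, *Symmetric functions and P-recursiveness*, J. Combin. Theory Ser. A 53 (1990), 257–285.
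- [GK] A. B. Goncharov and R. Kenyon, *Dimers and cluster integrable systems*, arXiv:1107.5588.
- [J] N. Jing, *Vertex operators and Hall–Littlewood symmetric functions*, Adv. Math. 87 (1991), 226–248.
- [LSW] N. Loehr, L. Serrano and G. Warrington, *Transition matrices for symmetric and quasisymmetric Hall–Littlewood polynomials*, J. Combin. Theory Ser. A 120 (2013), 1996–2019.
- [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- [MJD] T. Miwa, M. Jimbo and E. Date, *Solitons*, Cambridge University Press, 2000.
- [OR] A. Okounkov and N. Reshetikhin, *Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram*, J. Amer. Math. Soc. 16 (2003), 581–603.
- [P] L. Petrov, *From Yang–Baxter to Robinson–Schensted–Knuth*, arXiv:2609.18502.
- [T] N. V. Tsilevich, *Quantum inverse scattering method for the q-boson model and symmetric functions*, arXiv:math-ph/0510073.
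- [V] M. Vuletić, *A generalization of MacMahon's formula*, Trans. Amer. Math. Soc. 361 (2009), 2789–2804.
- [Vi] P. Vichitkunakorn, *Conserved quantities of Q-systems from dimer integrable systems*, arXiv:1704.08736.
- [WZ] M. Wheeler and P. Zinn-Justin, *Refined Cauchy/Littlewood identities and six-vertex model partition functions: III. Deformed bosons*, arXiv:1508.02236.
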